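\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\One}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\title[An Open Cat Map with One Periodic Orbit]{The Spectrum of an Open Cat Map with One Periodic Orbit: Sharp Hypothesis and Sharp Range}
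\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borns-Weil showed that a quantized cat map, cut off to a sufficiently small neighborhood of the origin, has eigenvalues $\lambda^{-k-1/2}+O(h^\infty)$ for bounded $k$. We prove that, for a nonnegative cutoff equal to $1$ near the origin, this holds if and only if the cutoff vanishes somewhere on every other periodic orbit. When the support of the cutoff traps only the origin, we also find how far into the spectrum the formula extends. For a Gevrey cutoff of order $s$ it holds for $k\le ch^{-1/s}/\log(1/h)$, with relative error $\exp(-ch^{-1/s})$. There is a corresponding result for every concave non-quasianalytic weight, and both the range and the error are optimal up to the value of $c$.
\end{abstract}
\maketitle

\section{Introduction}

An open quantum map is the quantization of a symplectic map followed by a cutoff in phase space. Its eigenvalues are a discrete-time model for scattering resonances; see the survey of Nonnenmacher \cite{No}. For a fractal hyperbolic trapped set the general results are bounds, such as the Weyl upper bound of Nonnenmacher, Sj\"ostrand and Zworski \cite{NSZ}. When a single hyperbolic orbit is trapped, one can hope to compute the eigenvalues.

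In scattering theory this was done by Ikawa \cite{Ik} and G\'erard \cite{Ge} for two convex obstacles, and by G\'erard and Sj\"ostrand \cite{GS} for semiclassical operators. Under analyticity assumptions, Sj\"ostrand \cite{Sj} and Iantchenko \cite{Ia} reached resonances much further from the real axis. For open quantum maps the problem was taken up by Borns-Weil \cite{BW}. He considered a quantized cat map $\wh M_N$ with expansion rate $\lambda$, and a smooth cutoff $\chi$ that equals $1$ near the origin and has sufficiently small support. His Theorem 2 says that the eigenvalues of $\Op_N\chi\,\wh M_N$ outside any fixed disc about $0$ are $\lambda^{-k-1/2}+O(h^\infty)$, where $h=1/(2\pi N)$.

We improve this theorem in two ways. First, we replace the small support assumption by a necessary and sufficient condition. Second, we let $k$ grow with $N$ and find the optimal range of $k$ in terms of the regularity of $\chi$. Analyticity is not available here, since $\chi$ is constant on an open set. Gevrey cutoffs were used by Li \cite{Li} to bound the number of small eigenvalues of open baker's maps, and ultradifferentiable classes by J\'ez\'equel \cite{Je} to bound the number of Ruelle resonances.

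\subsection{The Classical Map and the Cutoff}\label{ss:classical}
Let $M\in\SL(2,\Z)$ have eigenvalues $\lambda>1$ and $\lambda^{-1}$. After a linear symplectic change of variables,
\[
M(x,\xi)=(\lambda x,\lambda^{-1}\xi),\qquad \T^2=\R^2/\Gamma,
\]
where $\Gamma$ is an $M$-invariant lattice of covolume $1$. We use these coordinates throughout. For $\rho=(x,\xi)$ we put $|\rho|=\max(|x|,|\xi|)$, and $d$ is the induced distance on $\T^2$. Fix $r_0>0$ such that $\{|\rho|<10\lambda r_0\}$ embeds in $\T^2$. An orbit segment in $\{|\rho|<r_0\}\subset\T^2$ lifts to an orbit segment in the same ball of $\R^2$. In particular, the only full orbit in this ball is $\{0\}$.

Let $\chi\in C^\infty(\T^2;\C)$ equal $1$ near $0$. We consider two conditions.
\begin{itemize}
\item[(P)] Every periodic orbit other than $\{0\}$ contains a zero of $\chi$.
\item[(T)] $\bigcap_{n\in\Z}M^n(\supp\chi)=\{0\}$.
\end{itemize}
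Small support implies (T), and (T) implies (P). The next proposition shows how much weaker (P) is.

\begin{prop}
There is a cutoff $0\le\chi\le1$ satisfying \textup{(P)} with $\supp\chi=\T^2$.
\end{prop}
\begin{proof}
Suppose that the only full orbit in a compact set $E$ is $\{0\}$. If $\rho$ has a dense orbit, the same is true of $E\cup\{\rho\}$. It is then also true of a small closed neighborhood of $E\cup\{\rho\}$, because by compactness every full orbit in such a neighborhood lies within distance less than $r_0$ of the origin. Starting from a small ball and using a dense sequence of points $\rho$, we get compact sets $E_i\subset\operatorname{int}E_{i+1}$ with this property. Their union is open and dense, and contains no periodic orbit other than $\{0\}$. Take $\chi$ positive exactly on this union.
\end{proof}

\subsection{Overview of Results and Proofs}
Throughout, $N$ is even and $h=1/(2\pi N)$. The $N$-dimensional state space $H_N$ and the operator
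\[
A_N=\Op_N\chi\,\wh M_N:H_N\to H_N
\]
are those of \cite{BW}, and are recalled in Section \ref{ss:quant}. Let $\mu_0,\dots,\mu_{N-1}$ be the eigenvalues of $A_N$, repeated by algebraic multiplicity and ordered by nonincreasing modulus. Put
\[
z_k=\lambda^{-k-\frac12}.
\]

\begin{thm}\label{t:iff}
Let $\chi\in C^\infty(\T^2)$ be nonnegative and equal to $1$ near the origin. The following are equivalent.
\begin{itemize}
\item[(i)] Condition \textup{(P)} holds.
\item[(ii)] For every $k$, $\mu_k=z_k+O(h^\infty)$.
\item[(iii)] For every $k$, $\mu_k\to z_k$ as $N\to\infty$.
\end{itemize}
The implication \textup{(i)}$\Rightarrow$\textup{(ii)} also holds for complex-valued $\chi$.
\end{thm}

Our proof of (iii)$\Rightarrow$(i) uses the sign of $\chi$, and we do not know whether that implication holds without it.

To measure regularity, we call $\omega:[0,\infty)\to[0,\infty)$ a \emph{weight} if it is continuous, increasing and concave, and
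\[
\omega(0)=0,\qquad \lim_{t\to\infty}\frac{\omega(t)}{\log t}=\infty,\qquad \int_1^\infty\frac{\omega(t)}{t^2}\,dt<\infty .
\]
A weight is subadditive and satisfies $\omega(t)=o(t)$. In terms of the Fourier coefficients in \eqref{e:fourier}, define
\[
\|\chi\|_\omega=\sum_{\gamma\in\Gamma}|\hat\chi(\gamma)|e^{\omega(|\gamma|)},\qquad
\kappa(N)=\frac{\omega(N)}{\log(N/\omega(N))}.
\]
Note that $\kappa(N)\to\infty$. By a theorem of Beurling and Bj\"orck \cite[\S1.3]{Bj}, for any compact subset of an open set there is a function $0\le\theta\le1$, equal to $1$ on the first and supported in the second, with $\|\theta\|_{L\omega}<\infty$ for every $L$.

\begin{thm}\label{t:deep}
Let $\chi\in C^\infty(\T^2;\C)$ equal $1$ near the origin and satisfy \textup{(T)}. There is $c>0$ such that, for every weight $\omega$ with $\|\chi\|_\omega<\infty$ and all sufficiently large $N$,
\[
\Big|\frac{\mu_k}{z_k}-1\Big|\le e^{-c\,\omega(N)},\qquad 0\le k\le c\,\kappa(N).
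\]
\end{thm}

For a Gevrey cutoff of order $s>1$ we may take $\omega(t)$ to be a small multiple of $t^{1/s}$, and then $\kappa(N)\asymp N^{1/s}/\log N$. For each $\epsilon>0$ there are also cutoffs for which the theorem locates $N/(\log N)^{1+\epsilon}$ of the $N$ eigenvalues. Only the constant $c$ can be improved:

\begin{thm}\label{t:sharp}
Let $\omega$ be a weight. There is a cutoff $0\le\chi\le1$, equal to $1$ near the origin, with arbitrarily small support and $\|\chi\|_\omega<\infty$, such that
\[
\limsup_{N\to\infty}\ \max_{k\le7\kappa(N)}\frac{|\mu_k|}{z_k}=\infty,
\]
and $\dist(z_0,\Spec A_N)>e^{-3\omega(N)}$ for infinitely many $N$.
\end{thm}

It follows that, for merely smooth cutoffs, no prescribed growing range of $k$ is possible in Theorem \ref{t:iff}; see Corollary \ref{c:smooth}.

Instead of solving a Grushin problem as in \cite{BW}, we write $A_N^n$ as an integral over paths of coherent states, with $n$ at most logarithmic in $N$. The paths that matter stay near the origin except at their two ends. There $A_N$ acts as a dilation, and Taylor's formula gives a finite rank approximation whose eigenvalues are $z_k^n$. The use of Taylor coefficients at the fixed point comes from \cite{Ge,FT,BW}.

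Under (P), the difficulty is to discard the other paths. The support of $\chi$ may contain homoclinic orbits, and over logarithmic times even a factor $h^{100}$ costs only a constant per step. We show in Section \ref{s:orbits} that (P) forces $\chi$ to vanish to \emph{infinite} order somewhere on each homoclinic orbit, and deduce superexponential damping.

The converse in Theorem \ref{t:iff} uses a trace formula of the type found by Keating \cite{Ke}, together with positivity at logarithmic times in the spirit of Ikawa \cite{Ik2}. For Theorem \ref{t:sharp} we add to $\chi$ a small oscillating term which sends a wave packet from the unstable line to the stable line. Instability of resonances through homoclinic loops was exhibited, in a different setting, by Bony, Fujii\'e, Ramond and Zerzeri \cite{BFRZ}.

The constants $C,c>0$ may change from line to line. They may depend on $M$ and $\chi$, but not on $N$ or on the length of a path.

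\section{The Model on the Real Line}\label{s:line}

\subsection{Review of Translations and Coherent States}
Let $\Op_h$ be the Weyl quantization, and let $\sigma(\rho,\rho')=\xi x'-x\xi'$. We fix the phase of the metaplectic operator, and define the quantum translations, by
\[
\wh Mu(t)=\lambda^{-1/2}u(t/\lambda),\qquad T_\rho u(t)=e^{2\pi iN\xi(t-x/2)}u(t-x).
\]
Then $T_\rho=\Op_h(e^{2\pi iN\sigma(\rho,\cdot)})$ and
\begin{equation}\label{e:heis}
T_\rho T_{\rho'}=e^{i\pi N\sigma(\rho,\rho')}T_{\rho+\rho'},\qquad \wh MT_\rho=T_{M\rho}\wh M.
\end{equation}
With $\mathcal Pu(t)=u(-t)$, we also have the standard formula
\begin{equation}\label{e:parity}
\Op_hf=2N\int_{\R^2}f(w)\,T_{2w}\mathcal P\,dw.
\end{equation}
The coherent states are $\varphi_\rho=T_\rho\varphi$, where $\varphi(t)=(2N)^{1/4}e^{-\pi Nt^2}$. Every tempered distribution satisfies
\begin{equation}\label{e:res}
u=N\int_{\R^2}\la u,\varphi_\rho\ra\varphi_\rho\,d\rho .
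\end{equation}
Let $\bb$ be the operator on $L^2(\R^2)$ with kernel $b(\rho',\rho)=N\la\wh M\varphi_\rho,\varphi_{\rho'}\ra$. By \eqref{e:res}, $\bb^m$ has kernel $b_m(\rho',\rho)=N\la\wh M^m\varphi_\rho,\varphi_{\rho'}\ra$. A Gaussian integral gives
\begin{equation}\label{e:b}
|b(\rho',\rho)|\le CNe^{-cN|\rho'-M\rho|^2}.
\end{equation}
Monomials and Taylor coefficients are represented by
\[
F_k(\rho)=\sqrt N\int t^k\,\overline{\varphi_\rho(t)}\,dt,\qquad G_k(\rho)=\sqrt N\,\frac{\varphi_\rho^{(k)}(0)}{k!}.
\]
From \eqref{e:res} and the definition of $\wh M$ we get
\begin{equation}\label{e:FG}
\bb F_k=z_kF_k,\qquad \int G_k(\rho')b(\rho',\rho)\,d\rho'=z_kG_k(\rho),\qquad \int G_jF_k=\delta_{jk},
\end{equation}
all integrals being absolutely convergent.

\subsection{Preliminary Estimates}
For an integer $1\le K\le N/e$, put
\[
\Lambda=(N/K)^K .
\]
Then $\Lambda\ge\max(N,e^K)$. We can afford to lose any fixed power of $\Lambda$. The constants in this subsection and in Sections \ref{ss:paths}--\ref{ss:eig} do not depend on $K$.

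\begin{lem}\label{l:taylor}
For $0\le k\le K$ and $\rho=(x,\xi)\in\R^2$,
\begin{equation}\label{e:FGbound}
|F_k(\rho)|\le\Lambda^Ce^{CK|\rho|-N\xi^2},\qquad |G_k(\rho)|\le\Lambda^Ce^{CK|\rho|-Nx^2}.
\end{equation}
For $|\rho|,|\rho'|\le1$ and $m\ge1$,
\begin{equation}\label{e:taylor}
b_m(\rho',\rho)=\sum_{k<K}z_k^mF_k(\rho')G_k(\rho)+O(\Lambda^C\lambda^{-mK}).
\end{equation}
\end{lem}
\begin{proof}
A shift of contour gives
\[
|F_k(\rho)|=\sqrt N(2N)^{1/4}e^{-\pi N\xi^2}\Big|\int(x-i\xi+t)^ke^{-\pi Nt^2}dt\Big|,
\]
and the first bound follows from $|y|^k\le e^{K|y|}$. Cauchy's inequality on the circle of radius $K/N$ about $t\in\R$ gives
\[
\frac{|\varphi_\rho^{(k)}(t)|}{k!}\le(2N)^{1/4}(N/K)^ke^{CK(1+|\xi|)}e^{-\pi N(t-x)^2/2},
\]
which contains the second bound. Finally,
\[
b_m(\rho',\rho)=N\lambda^{-m/2}\int\varphi_\rho(\lambda^{-m}t)\overline{\varphi_{\rho'}(t)}\,dt .
\]
Expand $\varphi_\rho$ at $0$ up to degree $K-1$. The remainder at $\lambda^{-m}t$ is at most $\Lambda^C\lambda^{-mK}|t|^K$, and $\int|t|^K|\varphi_{\rho'}(t)|\,dt\le\Lambda^C$.
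\end{proof}

\begin{lem}\label{l:local}
Fix $0<r<1$ and let $B=\{|\rho|<r\}$. Suppose $K=o(N)$. For large $N$, all $m\ge1$ and all $j,k<K$,
\begin{gather}
\|\One_B(\bb\One_{2B})^{m-1}\bb\One_B-\One_B\bb^m\One_B\|\le C^me^{-cN},\label{e:loc1}\\
\int_BG_j\,(\One_B\bb\One_B)^mF_k=z_k^m\delta_{jk}+O(\Lambda^CC^me^{-cN}).\label{e:loc2}
\end{gather}
\end{lem}
\begin{proof}
For a path $\rho_0,\dots,\rho_m$ in $\R^2$, let $\Delta^2=\sum_i|\rho_i-M\rho_{i-1}|^2$. Summing geometric series gives
\begin{equation}\label{e:hyp}
|\xi_i|\le|\xi_0|+C\Delta,\qquad |x_i|\le|x_m|+C\Delta .
\end{equation}
The kernel of the difference in \eqref{e:loc1} is, up to sign, the integral of $\prod b(\rho_i,\rho_{i-1})$ over paths that have both ends in $B$ and leave $2B$. These have $\Delta\ge c$, so \eqref{e:loc1} follows from \eqref{e:b} and Schur's test.

By \eqref{e:FG}, the integral of $G_j(\rho_m)F_k(\rho_0)\prod b(\rho_i,\rho_{i-1})$ over all paths is $z_k^m\delta_{jk}$. Let $\Delta_1^2=\Delta^2+\xi_0^2+x_m^2$. Then $\max|\rho_i|\le C\Delta_1$ by \eqref{e:hyp}, so the integrand is at most $\Lambda^C(CN)^me^{CK\Delta_1-cN\Delta_1^2}$. On paths not contained in $B$ we have $\Delta_1\ge c$. Since $K=o(N)$, the integrand there is at most
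\[
\Lambda^Ce^{-cN}(CN)^me^{-cN(\Delta^2+|\rho_0|^2)} .
\]
Integrating gives \eqref{e:loc2}.
\end{proof}

\section{Damping Along Classical Orbits}\label{s:orbits}

From now on $B=\{|\rho|<r\}$, where $r\le r_0$ is so small that $\chi=1$ on $3B$. In this section we assume (P). The first lemma is a simple case of the closing argument of Katok \cite{Ka}.

\begin{lem}\label{l:measure}
If $\nu$ is an $M$-invariant probability measure on $\T^2$ and $\int\log|\chi|\,d\nu>-\infty$, then $\nu=\delta_0$.
\end{lem}
\begin{proof}
Since $\log|\chi|\in L^1(\nu)$, the Borel--Cantelli lemma gives $\inf_{j\in\Z}\lambda^{|j|}|\chi(M^j\rho)|>0$ for $\nu$-almost every $\rho$. If $\nu\ne\delta_0$, then for some $\alpha>0$ the set
\[
E=\{\rho: d(\rho,0)\ge\alpha,\ |\chi(M^j\rho)|\ge\alpha\lambda^{-|j|}\text{ for all }j\in\Z\}
\]
has positive measure. By Poincar\'e recurrence there are $\rho\in E$ and $n\ge1$ with $M^n\rho=\rho+v\in E$, where $v\in\R^2$ is as small as we wish. The point $p=\rho+(I-M^n)^{-1}v$ is fixed by $M^n$, and for $0\le j\le n$,
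\[
d(M^jp,M^j\rho)\le C|v|\lambda^{-\min(j,n-j)},\qquad |\chi(M^j\rho)|\ge\alpha\lambda^{-\min(j,n-j)} .
\]
As $\chi$ is Lipschitz, for small $v$ we have $p\neq0$ and $\chi$ has no zero on the orbit of $p$. This contradicts (P).
\end{proof}

Let $Z$ be the set of points where $\chi$ vanishes to infinite order. In the next proof we build periodic points as sums of homoclinic points, a device used by Lind and Schmidt \cite{LS}.

\begin{lem}\label{l:flat}
If $q\in\T^2\setminus\{0\}$ and $M^jq\to0$ as $j\to\pm\infty$, then the orbit of $q$ meets $Z$.
\end{lem}
\begin{proof}
We have $q=(\alpha,0)=(0,\beta)$ modulo $\Gamma$, with $\alpha\beta\ne0$. For integers $n\ge1$ and $s\ge0$, let
\[
I=\{0,n\}+(2n+s)\Z,\qquad p=\sum_{i\in I}M^{-i}q .
\]
The sum converges in the group $\T^2$, the point $p$ is fixed by $M^{2n+s}$, and $d(M^jp,0)\le C_q\lambda^{-\dist(j,I)}$. Choose $J$ with $C_q\lambda^{-J}<r$, and put
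\[
f(v)=\prod_{|j|\le J}\chi(M^j(q+v)).
\]
For $n>2J$, the product of $\chi(M^jp)$ over $0\le j<2n+s$ equals $f(p-q)f(M^np-q)$. Here
\[
p-q=\lambda^{-n}(\alpha,\lambda^{-s}\beta)+O(\lambda^{-2n}),\qquad M^np-q=\lambda^{-n}(\lambda^{-s}\alpha,\beta)+O(\lambda^{-2n}).
\]
Suppose that the orbit of $q$ avoids $Z$. Then each factor of $f$ has a nonzero Taylor series at $0$, and hence so does $f$. Let $f_0$ be its lowest nonzero homogeneous part, of degree $m$. The polynomial $y\mapsto f_0(\alpha,y\beta)f_0(y\alpha,\beta)$ is not identically zero, so we can fix $s$ such that it takes a nonzero value $g$ at $y=\lambda^{-s}$. Then
\[
f(p-q)f(M^np-q)=\lambda^{-2nm}(g+o(1))\ne0
\]
for large $n$. Since $p\to q\ne0$, this contradicts (P).
\end{proof}

\begin{prop}\label{p:damp}
For every $L$, the following holds when $\ell$ is large enough. If $\rho\notin B$ and $d(w_j,M^j\rho)\le\lambda^{-\ell}$ for $|j|<\ell$, then
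\[
\prod_{|j|<\ell}|\chi(w_j)|\le e^{-L\ell}.
\]
\end{prop}
\begin{proof}
Suppose this fails for some $L$ along a sequence $\ell\to\infty$, with $\rho$ and $w_j$ depending on $\ell$. Passing to a subsequence, the measures $(2\ell-1)^{-1}\sum_{|j|<\ell}\delta_{M^j\rho}$ converge to an invariant measure $\nu$. For each $s>0$, uniform continuity gives $\int\log(|\chi|+s)\,d\nu\ge-L/2$. Letting $s\to0$ and using Lemma \ref{l:measure}, we find $\nu=\delta_0$.

Call a maximal interval of times $j\in(-\ell,\ell)$ with $M^j\rho\in B$ a \emph{visit}, and let $n_1,n_2,\dots$ be the cardinalities of the visits. Since $\rho\notin B$, each $n_i$ is less than $\ell$. Since $\nu=\delta_0$ and $\bigcap_{0\le j\le J}M^{-j}B$ is a neighborhood of $0$, for each fixed $J$ we have
\begin{equation}\label{e:visits}
\sum_i(n_i-J)_+=2\ell-o(\ell).
\end{equation}

We claim that strictly between any two visits of cardinality greater than $t$ there is a time $j$ with $d(M^j\rho,Z)\le\lambda^{-t}$. Let the earlier visit end at time $j_1$, at the point $(x_1,\xi_1)\in B$. Let the later one begin at time $j_2$, at the point $(x_2,\xi_2)\in B$. Then $|\xi_1|,|x_2|<r\lambda^{-t}$. Put
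\[
q=\rho-M^{-j_1}(0,\xi_1)-M^{-j_2}(x_2,0).
\]
For $j_1\le j\le j_2$ we have $d(M^jq,M^j\rho)<r\lambda^{-t}$. As $M^{j_1+1}\rho\notin B$, this shows $q\ne0$. Moreover $M^{j_1}q\in2B\cap\{\xi=0\}$ and $M^{j_2}q\in2B\cap\{x=0\}$. Thus $q$ is homoclinic to $0$, and $\chi(M^jq)=1$ unless $j_1<j<j_2$. The claim now follows from Lemma \ref{l:flat}.

Let $m_j$ be the number of integers $t\in[J,\ell)$ with $d(M^j\rho,Z)\le\lambda^{-t}$. By the claim and \eqref{e:visits},
\[
\sum_{|j|<\ell}m_j\ge\sum_{t=J}^{\ell-1}\big(\#\{i:n_i>t\}-1\big)\ge\sum_i(n_i-J)_+-\ell=\ell-o(\ell).
\]
If $m_j>0$, then $d(w_j,Z)\le2\lambda^{1-J-m_j}$. For any $k$, Taylor's formula gives $|\chi(w)|\le C_kd(w,Z)^k$. Choosing $J$ large in terms of $k$, we get $|\chi(w_j)|\le\lambda^{-km_j}$ whenever $m_j>0$. Therefore
\[
\prod_{|j|<\ell}|\chi(w_j)|\le\|\chi\|_\infty^{2\ell}\lambda^{-k(\ell-o(\ell))},
\]
which is a contradiction when $k$ is large.
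\end{proof}

\section{The Operator on the Quantized Torus}\label{s:torus}

\subsection{Quantization and Kernel Bounds}\label{ss:quant}
We refer to \cite{BD,FND} for the following standard material. Since $N$ is even, \eqref{e:heis} shows that $\gamma\mapsto T_\gamma$ is a representation of $\Gamma$. The space $H_N$ consists of the tempered distributions fixed by it, and has dimension $N$. The operators $\wh M_N$ and $\Op_N\chi$ are the restrictions of $\wh M$ and $\Op_h\chi$ to $H_N$. Thus
\begin{equation}\label{e:fourier}
\chi=\sum_{\gamma\in\Gamma}\hat\chi(\gamma)e^{2\pi i\sigma(\gamma,\cdot)},\qquad \Op_N\chi=\sum_{\gamma\in\Gamma}\hat\chi(\gamma)T_{\gamma/N}.
\end{equation}
Identify $\T^2$ with a bounded fundamental domain containing $\{|\rho|<10\lambda r_0\}$. Let $\Pi=\sum_\gamma T_\gamma$ and $\Phi_\rho=\Pi\varphi_\rho$. We give $H_N$ the inner product that makes
\[
V:H_N\to L^2(\T^2),\qquad Vu(\rho)=\sqrt N\la u,\varphi_\rho\ra
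\]
an isometry. By \eqref{e:res}, every $u\in H_N$ satisfies $u=N\int_{\T^2}\la u,\varphi_\rho\ra\Phi_\rho\,d\rho$ and $\la u,\Phi_\rho\ra_{H_N}=\la u,\varphi_\rho\ra$. The operator $\ba=VA_NV^*$ has the same nonzero eigenvalues as $A_N$, and its kernel is
\[
a(\rho',\rho)=N\sum_{\gamma\in\Gamma}\la\Op_h\chi\,\wh M\varphi_\rho,T_\gamma\varphi_{\rho'}\ra .
\]

For $0<\eta\le r$ and a sufficiently small fixed $c>0$, put
\[
\chi_\eta(\rho)=\sup_{d(w,\rho)\le\eta}|\chi(w)|,\qquad \eps=\sum_{|\gamma|\ge\eta N/2}|\hat\chi(\gamma)|+e^{-cN\eta^2}.
\]

\begin{lem}\label{l:kernel}
For any $\chi\in C^\infty(\T^2)$, writing $d=d(\rho',M\rho)$, we have
\begin{equation}\label{e:a}
|a(\rho',\rho)|\le CN\la\sqrt Nd\ra^{-6},\qquad |a(\rho',\rho)|\le CN\big(\chi_\eta(\rho')\One_{d\le\eta}+\eps\big).
\end{equation}
If $|\rho|,|\rho'|<2r_0$ and $\chi=1$ within distance $\eta$ of $\rho'$, then
\begin{equation}\label{e:ab}
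|a(\rho',\rho)-b(\rho',\rho)|\le CN\eps .
\end{equation}
\end{lem}
\begin{proof}
Let $a_0(\rho',\rho)=N\la\Op_h\chi\,\wh M\varphi_\rho,\varphi_{\rho'}\ra$ on $\R^2\times\R^2$. Up to factors of modulus one, the terms of $a(\rho',\rho)$ are the values of $a_0(\cdot,\rho)$ at the lifts of $\rho'$. From \eqref{e:fourier} and \eqref{e:parity} respectively,
\begin{align}
|a_0(\rho',\rho)|&\le CN\sum_\gamma|\hat\chi(\gamma)|e^{-cN|\rho'-M\rho-\gamma/N|^2},\label{e:a1}\\
|a_0(\rho',\rho)|&\le CN^2\int|\chi(w)|e^{-cN|2w-\rho'-M\rho|^2}dw.\label{e:a2}
\end{align}
Summing \eqref{e:a1} over the lifts and using $\sum\la\gamma\ra^6|\hat\chi(\gamma)|<\infty$ gives the first bound in \eqref{e:a}. Splitting \eqref{e:a1} at $|\gamma|=\eta N/2$ shows that the lifts farther than $\eta$ from $M\rho$ contribute at most $CN\eps$ in total. There is at most one other lift, and by \eqref{e:a2} it contributes at most $CN(\chi_\eta(\rho')+\eps)$. This proves the second bound.

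In the situation of \eqref{e:ab}, all lifts other than $\rho'$ itself are farther than $\eta$ from $M\rho$, so $a=a_0+O(N\eps)$. The difference $a_0-b$ is the kernel $a_0$ for the function $\chi-1$. It is $O(N\eps)$ by \eqref{e:a1} if $|\rho'-M\rho|>\eta$, and by \eqref{e:a2} otherwise.
\end{proof}

\subsection{Integrals over Paths}\label{ss:paths}
A sequence $(\rho_j)$ in $\T^2$ is an \emph{$\eta$-chain} if $d(\rho_j,M\rho_{j-1})\le\eta$ for all $j$. In that case $d(\rho_j,M^j\rho_0)\le C\lambda^{|j|}\eta$. We need parameters $\ell,\eta,\eps'$ such that every $\eta$-chain $(\rho_j)_{|j|\le\ell}$ satisfies
\begin{equation}\label{e:D}
\rho_0\notin B\quad\Longrightarrow\quad\prod_{|j|<\ell}\chi_\eta(\rho_j)\le\eps'.
\end{equation}
We treat two cases together. In each, $\E$ denotes a negligible quantity depending on $N$ but not on $K$ or on the length of a path. It may change from line to line.

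\smallskip
\emph{Case I: \textup{(P)} holds.} Take $\eta=N^{-1/4}$ and $\ell=\lfloor\frac1{10}\log_\lambda N\rfloor$. For large $N$ we have $C\lambda^\ell\eta\le\lambda^{-\ell}$, so Proposition \ref{p:damp} gives \eqref{e:D} with $\eps'=O(N^{-\infty})$. Also $\eps=O(N^{-\infty})$. Here $\E$ means $O(N^{-\infty})$, and $K$ is fixed.

\smallskip
\emph{Case II: \textup{(T)} holds and $\|\chi\|_\omega<\infty$.} By compactness, \eqref{e:D} holds with $\eps'=0$ if $\ell$ is fixed large enough and then $\eta$ is fixed small enough. By concavity,
\[
\eps\le\|\chi\|_\omega e^{-\eta\omega(N)/2}+e^{-cN\eta^2}.
\]
Here $\E$ means $O(e^{-c\omega(N)})$ \emph{with $c$ independent of $\omega$}, and $K=o(N)$.

\smallskip
In both cases $N(\eps+\eps')^{1/2}\le\E$. Also $\lambda^\ell\le N/K$ for large $N$, so that $\lambda^{\ell K}\le\Lambda$.

Call a path $\rho_0,\dots,\rho_n$ in $\T^2$ \emph{damped} if it is not an $\eta$-chain, or if $\prod_{j\in I}\chi_\eta(\rho_j)\le\eps'$ for some $I\subset\{1,\dots,n\}$. Taking the geometric mean of the two bounds in \eqref{e:a}, we see that on a damped path
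\[
\prod_{j=1}^n|a(\rho_j,\rho_{j-1})|\le C^n(\eps+\eps')^{1/2}\prod_{j=1}^nN\la\sqrt N\,d(\rho_j,M\rho_{j-1})\ra^{-3}.
\]
Hence, uniformly in the endpoints,
\begin{equation}\label{e:damped}
\int_{\text{damped}}\ \prod_{j=1}^n|a(\rho_j,\rho_{j-1})|\,d\rho_1\cdots d\rho_{n-1}\le C^n\E .
\end{equation}

Let $a_\ell$ be the kernel of $\ba^\ell$. For $k<K$ define
\begin{equation}\label{e:uv}
u_k(\rho')=z_k^{-\ell}\int_Ba_\ell(\rho',\rho)F_k(\rho)\,d\rho,\qquad
v_k(\rho)=z_k^{-\ell}\int_BG_k(\rho')a_\ell(\rho',\rho)\,d\rho' .
\end{equation}
Define $R_-:\C^K\to L^2(\T^2)$ and $R_+:L^2(\T^2)\to\C^K$ by $R_-e_k=u_k$ and $(R_+f)_k=\int v_kf$. Let $D=\diag(z_0,\dots,z_{K-1})$.

\begin{prop}\label{p:rank}
There is $C_1\geq 1+\sup_N\|A_N\|$, independent of $K$ and $\omega$, such that for large $N$ and all $n>2\ell$,
\begin{gather*}
\|R_\pm\|\le\Lambda^{C_1},\qquad\|R_+R_--I\|\le\Lambda^{C_1}\E,\\
\|\ba^n-R_-D^nR_+\|\le\Lambda^{C_1}\lambda^{-nK}+C_1^n\E .
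\end{gather*}
\end{prop}
\begin{proof}
The first bound follows from \eqref{e:FGbound}, $\|\ba\|\le C$ and $\lambda^{\ell K}\le\Lambda$.

For the third, let $m=n-2\ell$ and write the kernel of $\ba^n$ as an integral over paths $\rho_0,\dots,\rho_n$. By \eqref{e:D}, a path with $\rho_i\notin B$ for some $\ell\le i\le n-\ell$ is damped. So \eqref{e:damped} gives
\[
\ba^n=\ba^\ell\One_B(\ba\One_{2B})^{m-1}\ba\One_B\ba^\ell+O(C^n\E).
\]
By \eqref{e:ab} we may replace the $m$ middle factors $\ba$ by $\bb$, one at a time. Then \eqref{e:loc1} gives
\[
\ba^n=\ba^\ell\One_B\bb^m\One_B\ba^\ell+O(C^n\E),
\]
and it remains to insert \eqref{e:taylor}.

For the second bound, note that
\[
(z_jz_k)^\ell(R_+R_-)_{jk}=\int_{\rho_0,\rho_{2\ell}\in B}G_j(\rho_{2\ell})F_k(\rho_0)\prod_{i=1}^{2\ell}a(\rho_i,\rho_{i-1})\,d\rho_0\cdots d\rho_{2\ell}.
\]
By \eqref{e:FGbound}, the paths with $|\xi_0|>\eta$ or $|x_{2\ell}|>\eta/\lambda$ contribute $O(\Lambda^C\E)$. Any other path that is an $\eta$-chain extends to a two-sided $\eta$-chain by
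\[
\rho_{-i}=(\lambda^{-i}x_0,0),\qquad\rho_{2\ell+i}=(0,\lambda^{-i}\xi_{2\ell}),\qquad i\ge1 .
\]
The added points and $\rho_0$ lie in $B$, where $\chi_\eta=1$. So if the path leaves $B$, then \eqref{e:D} shows that it is damped. Up to $O(\Lambda^C\E)$ we may therefore integrate only over paths contained in $B$. Now replace $a$ by $b$ using \eqref{e:ab}, and apply \eqref{e:loc2}. The result is $z_k^{2\ell}\delta_{jk}+O(\Lambda^C\E)$, as required.
\end{proof}

\subsection{Locating the Eigenvalues}\label{ss:eig}
For a finite rank operator $X$, let $\mu_k(X)$ denote its eigenvalues, ordered as before.

\begin{lem}\label{l:linalg}
Let $X$ be a finite rank operator on a Hilbert space $\mathcal H$. Let $S_-:\C^K\to\mathcal H$ and $S_+:\mathcal H\to\C^K$ satisfy
\[
S_+S_-=I,\qquad\|S_+\|\,\|S_-\|\le\Theta,\qquad\|X^n-S_-D^nS_+\|\le\beta,
\]
where $\lambda^n\ge4$. If $k<K$ and $20\Theta\beta\le z_k^n$, then $\mu_k(X)$ is simple, and it and its spectral projection $P_k$ satisfy
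\[
|\mu_k(X)^n-z_k^n|\le3\Theta\beta,\qquad\|P_k-S_-e_ke_k^*S_+\|\le C\Theta^2\beta z_k^{-n}.
\]
\end{lem}
\begin{proof}
Let $Y=S_-D^nS_+$ and $\Sigma=\{0,z_0^n,\dots,z_{K-1}^n\}$. The resolvent
\[
(\zeta-Y)^{-1}=S_-(\zeta-D^n)^{-1}S_++\zeta^{-1}(I-S_-S_+)
\]
has norm at most $3\Theta/\dist(\zeta,\Sigma)$. So for $0\le s\le1$ the spectrum of $Y+s(X^n-Y)$ lies in the closed discs of radius $3\Theta\beta$ about the points of $\Sigma$. The discs about $z_0^n,\dots,z_k^n$ lie in disjoint annuli centered at $0$, outside all the other discs. By continuity in $s$, each of them contains exactly one eigenvalue of $X^n$, counted with multiplicity. This proves simplicity and the first bound.

On the circle $|\zeta-z_k^n|=z_k^n/2$ the resolvent of $Y$ has norm at most $12\Theta z_k^{-n}$. A Neumann series shows that it differs there from the resolvent of $X^n$ by at most $C\Theta^2\beta z_k^{-2n}$. Integrating over the circle gives the second bound.
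\end{proof}

\begin{prop}\label{p:eig}
There are $C_0,c_0>0$, independent of $K$ and $\omega$, with the following property. Assume Case I, or Case II with $\log\Lambda\le c_0\omega(N)$. For large $N$, let $A'$ be an operator on $H_N$ with $\|A'-A_N\|\le\Lambda^{-C_0}$. Then for $2k+1\le K$ the eigenvalue $\mu_k(A')$ is simple, and it and its spectral projection $P_k$ satisfy
\[
|\mu_k(A')/z_k-1|\le\Lambda^{-1},\qquad\|VP_kV^*-R_-e_ke_k^*R_+\|\le\Lambda^{-1}.
\]
\end{prop}
\begin{proof}
Let $n_0=\lceil(14C_1+4)\log_\lambda(N/K)\rceil$, so that $n_0>2\ell$. Choose a constant $C_0$ with $(C_1\lambda^K)^{n_0+1}\le\Lambda^{C_0}$. The quantity $\E$ in Proposition \ref{p:rank} is at most $\Lambda^{-C_0}$ for large $N$. This is automatic in Case I, and holds in Case II if $c_0$ is small.

Put $X=VA'V^*$, $S_-=R_-$ and $S_+=(R_+R_-)^{-1}R_+$. Then
\[
\|S_+-R_+\|\le2\Lambda^{2C_1-C_0},\qquad\|X^n-\ba^n\|\le C_1^n\Lambda^{-C_0}.
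\]
For $n\in\{n_0,n_0+1\}$ we may therefore take $\Theta=2\Lambda^{2C_1}$ and $\beta=5\Lambda^{3C_1}\lambda^{-nK}$ in Lemma \ref{l:linalg}. If $2k+1\le K$, then
\[
\Theta^2\beta z_k^{-n}\le20\Lambda^{7C_1}\lambda^{-nK/2}\le20\Lambda^{-2}.
\]
The lemma gives simplicity and the bound on $P_k$. It also gives $(\mu_k(A')/z_k)^n=1+O(\Lambda^{-2})$ for both values of $n$. Dividing one of these relations by the other completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:deep}]
Since $N/\omega(N)\to\infty$, for each fixed $t>0$ we have
\begin{equation}\label{e:kappa}
K\sim t\kappa(N)\quad\Longrightarrow\quad K\log(N/K)\sim t\omega(N).
\end{equation}
Apply Proposition \ref{p:eig} in Case II with $K=\lfloor c_0\kappa(N)/2\rfloor$, and take $c=c_0/5$.
\end{proof}

\subsection{The Trace Formula and the Converse}
Let $d_n=|\det(I-M^n)|$, which is the number of fixed points of $M^n$ on $\T^2$, and let
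\[
t_n=\frac1{\lambda^{n/2}-\lambda^{-n/2}}\sum_{M^np=p}\ \prod_{j=0}^{n-1}\chi(M^jp).
\]
The term $p=0$ equals $\sum_{k\ge0}z_k^n$.

\begin{lem}\label{l:trace}
If $2d_n$ divides $N$, then $|\tr A_N^n-t_n|\le C^n/N$.
\end{lem}
\begin{proof}
Write $\tr^\flat Y=N\int_{\R^2}\la Y\varphi_\rho,\varphi_\rho\ra d\rho$. This converges for $Y=T_v\wh M^n$, and is unchanged when $Y$ is conjugated by a translation. Direct integration gives $\tr^\flat\wh M^n=(\lambda^{n/2}-\lambda^{-n/2})^{-1}$. Conjugating $\wh M^n$ by $T_w$ with $w=(I-M^n)^{-1}v$, we get from \eqref{e:heis}
\[
\tr^\flat(T_v\wh M^n)=e^{i\pi N\sigma(v,w)}\tr^\flat\wh M^n .
\]
Let $X=T_{\gamma/N}\wh M^n$ with $\gamma\in\Gamma$. For $l,m\in\Gamma$ we have $T_{-m}T_lXT_m=T_{l+(M^n-I)m}X$. Hence
\[
\tr(X|_{H_N})=N\int_{\T^2}\sum_{l\in\Gamma}\la T_lX\varphi_\rho,\varphi_\rho\ra\,d\rho=\sum_{l\in\Gamma/(I-M^n)\Gamma}\tr^\flat(T_lX).
\]
Put $p=(I-M^n)^{-1}l$, which runs over the fixed points of $M^n$, and $\gamma'=(I-M^n)^{-1}\gamma$. Since $M$ is symplectic, $\sigma(l,\gamma')=\sigma(\gamma,p)+\sigma(l,\gamma)$. Therefore
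\[
\frac{\tr^\flat(T_lX)}{\tr^\flat\wh M^n}=\exp i\pi\Big(N\sigma(l,p)+2\sigma(l,\gamma)+2\sigma(\gamma,p)+\frac{\sigma(\gamma,\gamma')}N\Big).
\]
The first two terms in the parentheses are even integers, because $d_np\in\Gamma$. As $|\gamma'|\le C|\gamma|$, we conclude that
\begin{equation}\label{e:trT}
\tr(T_{\gamma/N}\wh M_N^n)=\frac{1+O(|\gamma|^2/N)}{\lambda^{n/2}-\lambda^{-n/2}}\sum_{M^np=p}e^{2\pi i\sigma(\gamma,p)} .
\end{equation}
By \eqref{e:fourier},
\[
A_N^n=\sum\hat\chi(\gamma_0)\cdots\hat\chi(\gamma_{n-1})\,T_{\gamma_0/N}T_{M\gamma_1/N}\cdots T_{M^{n-1}\gamma_{n-1}/N}\wh M_N^n .
\]
The product of translations is $T_{\gamma/N}$, with $\gamma=\sum M^j\gamma_j$, times a scalar of modulus one. That scalar and the numerator in \eqref{e:trT} are both $1+O(N^{-1}C^n\prod\la\gamma_j\ra^2)$. Summing over the $\gamma_j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:iff}]
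Proposition \ref{p:eig} in Case I, with $K$ arbitrarily large, gives (i)$\Rightarrow$(ii), also for complex $\chi$. Clearly (ii) implies (iii).

Assume (iii) and fix $K\ge2$. Constants in the rest of this proof may depend on $K$. Let
\[
N_n=2^{Ln}\prod_{j=n}^{n+2K}d_j,
\]
where $L$ is a large fixed integer, and let $\mu_{k,n}$ be the eigenvalues of $A_{N_n}$. Choose $K'>K$ with $N_n\lambda^{-K'n}=O(\lambda^{-Kn})$. By (iii), for large $n$ we have $\lambda^{-k-1}\le|\mu_{k,n}|\le\lambda^{-k}$ for all $k\le K'$. So the eigenvalues with $k\ge K$ contribute $O(\lambda^{-Kn})$ to $\tr A_{N_n}^j$ when $j\ge n$. For $L$ large, Lemma \ref{l:trace} now gives
\begin{equation}\label{e:power}
\sum_{k<K}\mu_{k,n}^j=t_j+O(\lambda^{-Kn}),\qquad n\le j\le n+2K .
\end{equation}
Comparing $n$ with $n+1$, we get
\[
\sum_{i<K}(\mu_{i,n}^j-\mu_{i,n+1}^j)=O(\lambda^{-Kn}),\qquad n+1\le j\le n+2K .
\]
Fix $k<K$, and combine these $2K$ relations using the coefficients of the polynomial
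\[
f(z)=\prod_{i<K,\ i\ne k}(z-\mu_{i,n})\prod_{i<K}(z-\mu_{i,n+1}).
\]
The result is $\mu_{k,n}^{n+1}f(\mu_{k,n})=O(\lambda^{-Kn})$. The $z_i$ are distinct, so $|f(\mu_{k,n})|\ge c|\mu_{k,n}-\mu_{k,n+1}|$. Thus $\mu_{k,n}-\mu_{k,n+1}=O(\lambda^{-(K-k-1)n})$. Summing in $n$ and using (iii) again,
\[
\mu_{k,n}-z_k=O(\lambda^{-(K-k-1)n})
\]
for $k\le K-2$, and this bound is trivial for $k=K-1$. It follows that $\mu_{k,n}^n-z_k^n=O(n\lambda^{-(K-1)n})$. By \eqref{e:power},
\[
t_n-\sum_{k\ge0}z_k^n=O(n\lambda^{-(K-1)n})\qquad\text{for every }K.
\]
If (P) fails, there is a nonzero periodic orbit, of period $m$ say, along which the product of the values of $\chi$ is some $g>0$. Since $\chi\ge0$, the left side is then at least $\lambda^{-n/2}g^{n/m}$ whenever $m$ divides $n$. This is a contradiction for large $K$.
\end{proof}

\section{Optimality of the Range and the Error}\label{s:sharp}

Fix a weight $\omega$ and $0<s<r_0/2$. Let $p=(s,0)$, $p'=(0,s)$ and $w_0=(s/2,s/2)$, and let $\Omega=\{|w-w_0|\le s/4\}$. Choose $0\le\chi_*\le1$, supported in $\{|\rho|<2s\}$, with $\|\chi_*\|_{L\omega}<\infty$ for all $L$, such that $\chi_*=1$ near the segments $[0,p]$ and $[0,p']$, and $\chi_*=\frac12$ on $\Omega$. Let
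\[
\mathcal X_0=\big\{\chi_*+\psi:\ \psi\text{ real},\ \supp\psi\subset\Omega,\ \|\psi\|_\omega<\tfrac12,\ \|\psi\|_{L\omega}<\infty\text{ for all }L\big\},
\]
and let $\mathcal X$ be its closure in the norm $\|\cdot\|_\omega$. This is a complete metric space. Its elements are smooth, take values in $[0,1]$, equal $1$ near the two segments, and are supported in $\{|\rho|<2s\}$. We will show that a generic element satisfies Theorem \ref{t:sharp}.

We first construct the perturbation. Let $\|\cdot\|$ denote the Euclidean norm on $\R^2$. The operator $\la\cdot,\varphi_p\ra\varphi_{p'}+\la\cdot,\varphi_{p'}\ra\varphi_p$ has Weyl symbol
\[
W(w)=4e^{-2\pi N\|w-w_0\|^2}\cos\big(2\pi N\sigma(p'-p,w)+\pi N\sigma(p,p')\big).
\]
Its periodization $\widetilde W$ satisfies
\[
\Op_N\widetilde W=\Pi\Op_hW|_{H_N}=\la\cdot,\Phi_p\ra\Phi_{p'}+\la\cdot,\Phi_{p'}\ra\Phi_p=:S .
\]
The Fourier coefficients of $\widetilde W$ are at most $N^{-1}\sum_\pm e^{-\pi\|\gamma\pm N(p'-p)\|^2/(2N)}$. Their sum is bounded, and for $|\gamma|>N$ they are $O(e^{-c|\gamma|})$. Hence $\|\widetilde W\|_\omega=O(e^{\omega(N)})$.

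Fix a real $\theta$, supported in $\Omega$ and equal to $1$ near $w_0$, with $\|\theta\|_{L\omega}<\infty$ for all $L$. Put $\psi_N=\theta\widetilde W$. The norms $\|\cdot\|_{L\omega}$ are submultiplicative because $\omega$ is subadditive, so they are all finite on $\psi_N$. Each derivative of $(1-\theta)\widetilde W$ is $O(e^{-cN})$. Thus
\begin{equation}\label{e:psi}
\|\psi_N\|_\omega=O(e^{\omega(N)}),\qquad\Op_N\psi_N=S+O(e^{-cN}).
\end{equation}

Now fix $\chi\in\mathcal X_0$, and let
\[
A(\tau)=\Op_N(\chi+\tau\psi_N)\wh M_N,\qquad k_*=\lceil3\kappa(N)\rceil,\qquad K=4k_*+1 .
\]
By \eqref{e:kappa}, $\log\Lambda\sim12\,\omega(N)$. We are in Case II for each of the weights $L\omega$. Taking $L$ large, we see that Proposition \ref{p:eig} applies, and that $\Lambda^C\E\to0$ for every $C$. In particular, for $k\le2k_*$ the eigenvalue $\mu_k$ of $A(0)=A_N$ is simple and
\begin{equation}\label{e:unpert}
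|\mu_k/z_k-1|\le\Lambda^{-1}.
\end{equation}
Let $\dot\mu_k$ be its derivative in $\tau$ at $\tau=0$.

\begin{lem}\label{l:deriv}
For large $N$ and all $k\le k_*$, we have $|\dot\mu_k/\mu_k|\ge(s^2N)^k/k!$.
\end{lem}
\begin{proof}
Choose the parameter $\ell$ of Case II so large that $M^{-\ell}p$ and $M^\ell p'$ lie in $B$, and $M^{-i}p'\notin\supp\chi$ for some $0<i<\ell$. The last condition can be met by (T), since the forward orbit of $p'$ lies in $\supp\chi$. Then choose $\eta$ sufficiently small.

First order perturbation theory gives $\dot\mu_k=\tr(\Op_N\psi_N\,\wh M_NP_k)$, where $\|P_k\|\le\Lambda^C$. Since $\chi=1$ near $p$ and $p'$, the second bound in \eqref{e:a}, applied to $\chi-1$, gives $S\wh M_N=SA_N+O(\E)$. Using \eqref{e:psi} and the formula for $P_k$ in Proposition \ref{p:eig}, we obtain
\begin{equation}\label{e:dot}
\frac{\dot\mu_k}{\mu_k}=\tr(SP_k)+o(1)=\frac{u_k(p)v_k(p')+u_k(p')v_k(p)}N+o(1).
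\end{equation}
The four values on the right are $O(\Lambda^C)$. We compute three of them by writing \eqref{e:uv} as integrals over paths $\rho_0,\dots,\rho_\ell$.

Every $\eta$-chain ending at $p'$ has $\chi_\eta(\rho_{\ell-i})=0$, so $u_k(p')=O(\Lambda^C\E)$ by \eqref{e:damped}.

In $u_k(p)$ we may restrict to $\eta$-chains, again by \eqref{e:damped}. These stay within $C\lambda^\ell\eta$ of the backward orbit of $p$. So they start in $B$, they can be identified with the $\eta$-chains in $\R^2$ ending at $p$, and \eqref{e:ab} lets us replace $a$ by $b$ along them. The remaining paths in $\R^2$ ending at $p$ have $\Delta\ge\eta$ and $|\rho_0|\le C(1+\Delta)$, in the notation of Lemma \ref{l:local}. By \eqref{e:b} and \eqref{e:FGbound}, adding them changes the integral by $O(\Lambda^Ce^{-cN})$. Now \eqref{e:FG} gives
\[
u_k(p)=F_k(p)+O(\Lambda^C\E).
\]
The same argument for paths starting at $p'$ gives $v_k(p')=G_k(p')+O(\Lambda^C\E)$.

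Finally,
\[
F_k(p)=\sqrt N(2N)^{1/4}\int(s+t)^ke^{-\pi Nt^2}dt\ge(2N)^{1/4}s^k.
\]
Also $\varphi_{p'}(-iy)=(2N)^{1/4}e^{2\pi Nsy}e^{\pi Ny^2}$, and both exponentials have nonnegative Taylor coefficients, so
\[
|G_k(p')|\ge\sqrt N(2N)^{1/4}\frac{(2\pi Ns)^k}{k!}.
\]
By \eqref{e:dot}, $|\dot\mu_k/\mu_k|\ge\sqrt2\,(2\pi s^2N)^k/k!-o(1)$. This suffices, because $k\le s^2N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
For an integer $J\ge1$, let $\mathcal U_J$ be the set of $\chi\in\mathcal X$ such that $|\mu_j|>Jz_j$ for some $N\ge J$ and some $j\le7\kappa(N)$. Let $\mathcal V_J$ be the set of $\chi\in\mathcal X$ such that $\dist(z_0,\Spec A_N)>e^{-3\omega(N)}$ for some $N\ge J$. These sets are open. By Baire's theorem it suffices to show that they are dense.

Fix $\chi\in\mathcal X_0$ and let $\tau_0=e^{-2\omega(N)}$. By \eqref{e:psi}, for real $|\tau|\le\tau_0$ and large $N$ the functions $\chi+\tau\psi_N$ lie in $\mathcal X_0$, and they tend to $\chi$ as $N\to\infty$. We show that for large $N$ one of them lies in $\mathcal U_J$ and one lies in $\mathcal V_J$.

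Write $k=k_*$. If none lies in $\mathcal U_J$, then
\begin{equation}\label{e:contra}
|\mu_j(A(\tau))/\mu_k|\le2J\lambda^{k-j},\qquad j\le2k,\quad-\tau_0\le\tau\le\tau_0 .
\end{equation}
Let $m=\lceil2k^{-1}\log_\lambda N\rceil$, so that $mk\le k+2\log_\lambda N=o(\omega(N))$. Consider
\[
f(\tau)=\det\big(I-\mu_k^{-m}A(\tau)^m\big),
\]
a polynomial of degree at most $mN$. For $j>2k$ and large $N$, \eqref{e:contra} and the ordering of the eigenvalues give
\[
|\mu_j(A(\tau))/\mu_k|^m\le(2J\lambda^{-k})^m\le\lambda^{-mk/2}\le1/N.
\]
So these eigenvalues contribute to $|f(\tau)|$ a factor bounded above and below by absolute constants. Using \eqref{e:contra} for the others, we get
\[
\max_{[-\tau_0,\tau_0]}|f|\le e^{o(\omega(N))}\lambda^{mk(k+1)/2}.
\]
On the other hand, \eqref{e:unpert} gives $|1-(\mu_j/\mu_k)^m|\ge c\lambda^{m(k-j)_+}$ for $j\le2k$, $j\ne k$. By Lemma \ref{l:deriv} and \eqref{e:kappa},
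\[
|f'(0)|=m\Big|\frac{\dot\mu_k}{\mu_k}\Big|\prod_{j\ne k}\Big|1-\frac{\mu_j^m}{\mu_k^m}\Big|\ge e^{(3-o(1))\omega(N)}\lambda^{mk(k+1)/2}.
\]
For large $N$ these two bounds contradict Markov's inequality for polynomials, which says that $|f'(0)|\le(mN)^2\tau_0^{-1}\max_{[-\tau_0,\tau_0]}|f|$. So $\mathcal U_J$ is dense.

For $\mathcal V_J$, apply Proposition \ref{p:eig} once more, now with $K=3$. It shows that, for some $C$ and all complex $|\tau|\le N^{-C}$, the two largest eigenvalues of $A(\tau)$ are simple and equal to $z_0+o(1)$ and $z_1+o(1)$. Hence $\mu_0(A(\tau))$ is holomorphic and bounded on this disc, and Cauchy's estimates give
\[
\mu_0(A(\tau_0))=\mu_0+\tau_0\dot\mu_0+O(N^{2C}\tau_0^2).
\]
By \eqref{e:unpert}, $\mu_0-z_0=o(\tau_0)$, and by Lemma \ref{l:deriv}, $|\dot\mu_0|\ge|\mu_0|$. Therefore $\dist(z_0,\Spec A(\tau_0))\ge c\tau_0>e^{-3\omega(N)}$ for large $N$. So $\mathcal V_J$ is dense.
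\end{proof}

\begin{cor}\label{c:smooth}
Let $0<\delta(N)\to0$, however slowly. There is a smooth cutoff $0\le\chi\le1$, equal to $1$ near the origin and with arbitrarily small support, such that
\[
\limsup_{N\to\infty}\ \max\{|\mu_k|/z_k:\ k<N,\ z_k\ge\delta(N)\}=\infty .
\]
\end{cor}
\begin{proof}
Choose a positive continuous function $g$ increasing to infinity so slowly that $g(t)/(1+t)$ is decreasing, $g(t)\le\sqrt{1+t}$, and $g(N)=o(\log(1/\delta(N)))$. Then $\omega(t)=\int_0^tg(y)(1+y)^{-1}dy$ is a weight with $\kappa(N)=O(g(N))$. For large $N$, every $k\le7\kappa(N)$ therefore has $z_k\ge\delta(N)$, and Theorem \ref{t:sharp} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bj} G. Bj\"orck, \emph{Linear partial differential operators and generalized distributions}, Ark. Mat. 6 (1966), 351--407.

\bibitem{BFRZ} J.-F. Bony, S. Fujii\'e, T. Ramond and M. Zerzeri, \emph{An example of resonance instability}, arXiv:2005.10035.

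\bibitem{BW} Y. Borns-Weil, \emph{The spectrum of an almost maximally open quantized cat map}, arXiv:2203.13898.

\bibitem{BD} A. Bouzouina and S. De Bi\`evre, \emph{Equipartition of the eigenfunctions of quantized ergodic maps on the torus}, Comm. Math. Phys. 178 (1996), 83--105.

\bibitem{FND} F. Faure, S. Nonnenmacher and S. De Bi\`evre, \emph{Scarred eigenstates for quantum cat maps of minimal periods}, Comm. Math. Phys. 239 (2003), 449--492.

\bibitem{FT} F. Faure and M. Tsujii, \emph{Prequantum transfer operator for symplectic Anosov diffeomorphism}, Ast\'erisque 375 (2015).

\bibitem{Ge} C. G\'erard, \emph{Asymptotique des p\^oles de la matrice de scattering pour deux obstacles strictement convexes}, M\'em. Soc. Math. France 31 (1988).

\bibitem{GS} C. G\'erard and J. Sj\"ostrand, \emph{Semiclassical resonances generated by a closed trajectory of hyperbolic type}, Comm. Math. Phys. 108 (1987), 391--421.

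\bibitem{Ia} A. Iantchenko, \emph{Scattering poles near the real axis for two strictly convex obstacles}, arXiv:math/0702022.

\bibitem{Ik} M. Ikawa, \emph{On the poles of the scattering matrix for two strictly convex obstacles}, J. Math. Kyoto Univ. 23 (1983), 127--194.

\bibitem{Ik2} M. Ikawa, \emph{On the existence of poles of the scattering matrix for several convex bodies}, Proc. Japan Acad. Ser. A 64 (1988).

\bibitem{Je} M. J\'ez\'equel, \emph{Transfer operator for ultradifferentiable expanding maps of the circle}, arXiv:1906.04144.

\bibitem{Ka} A. Katok, \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. IH\'ES 51 (1980), 137--173.

\bibitem{Ke} J. P. Keating, \emph{The cat maps: quantum mechanics and classical motion}, Nonlinearity 4 (1991), 309--341.

\bibitem{Li} Z. Li, \emph{Weyl laws for open quantum maps}, arXiv:2202.10591.

\bibitem{LS} D. Lind and K. Schmidt, \emph{Homoclinic points of algebraic $\Z^d$-actions}, J. Amer. Math. Soc. 12 (1999), 953--980.

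\bibitem{No} S. Nonnenmacher, \emph{Spectral problems in open quantum chaos}, arXiv:1105.2457.

\bibitem{NSZ} S. Nonnenmacher, J. Sj\"ostrand and M. Zworski, \emph{Fractal Weyl law for open quantum chaotic maps}, Ann. of Math. 179 (2014), 179--251.

\bibitem{Sj} J. Sj\"ostrand, \emph{Resonances associated to a closed hyperbolic trajectory in dimension 2}, Asymptot. Anal. 36 (2003), 93--113.

\end{thebibliography}

\end{document}
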